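\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RG}{\mathcal{G}}

\title{A short proof that realization graphs are maximally Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Baggett's theorem that the realization graph of a graphical degree sequence is Hamilton-laceable when bipartite on more than one vertex, and Hamilton-connected otherwise. As in the original, the realizations are sorted into fibers by the neighborhood of one vertex, and the fibers are visited along a Hamilton path of the quotient.

The new ingredient is the treatment of parity. If some step of the quotient path exchanges two vertices of different degrees, the edges across that step lie in triangles, and these remove the parity constraint. If no step does, all fibers are isomorphic, and a single chord of the quotient path corrects the parity when it needs correcting. The proof uses no classification of bipartite realization graphs, no decomposition of degree sequences, no disjoint path covers and no computation.
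\end{abstract}

\section{Introduction}

The labeled graphs with a given degree sequence $d$ are the vertices of the \textbf{realization graph} $\RG(d)$, in which two of them are adjacent if they differ by one 2-switch. Fulkerson, Hoffman and McAndrew \cite{FHM} showed that $\RG(d)$ is connected. Brualdi \cite{Bru} asked whether its analogue for zero-one matrices with fixed margins is Hamiltonian, and the question for all degree sequences appears in Barrus \cite{Bar} and as Problem P59 of M\"utze \cite{Mut}.

For a long time only special cases were known \cite{AP,Bar,LZ}. In 2026 Hlad\'ik and Fink \cite{HF} proved that every vertex of $\RG(d)$ starts a Hamilton path. Baggett and Yan \cite{BY} showed that in the matrix case both ends can be prescribed, subject only to parity, and Baggett \cite{Bag} extended this to every $d$. Call a graph \textbf{maximally Hamiltonian} if it is connected and any two distinct vertices are the ends of a Hamilton path, except when the graph is bipartite and the two lie in the same color class.

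\begin{theorem}[Baggett \cite{Bag}]\label{main}
For every graphical degree sequence $d$, the graph $\RG(d)$ is maximally Hamiltonian.
\end{theorem}

We prove this from first principles.

\subsection{What this paper simplifies}

The proof in \cite{Bag}, the only one we know of, grows two paths from the prescribed ends and joins them inside a non-bipartite fiber, its \emph{buffer}. A buffer need not exist, and much of that paper deals with this fact. Bipartite realization graphs are treated through Barrus's classification \cite{Bar}, the disjoint path covers of Coleman et al.\ \cite{Col} and an exhaustive check of a twelve-vertex graph. Tyshkevich-decomposable sequences need a product theorem. For the remaining sequences a buffer is found through the theory of split graphs and a lemma of \cite{BY}.

We need no buffer, so all of this disappears. Two ingredients of \cite{Bag} remain: a theorem on Hamilton paths in shifted families, and a choice of vertex that avoids that theorem's one exception. Each is proved here in about a page.

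\subsection{The plan of the argument}

\textbf{How parity is handled.} Fix a vertex $v$, the \textbf{pivot}, and group the realizations into \textbf{fibers} according to the neighborhood of $v$. By induction each fiber is maximally Hamiltonian. A step from one fiber to another exchanges one neighbor of $v$ for another. If the two exchanged vertices have different degrees, every realization on one side has two \emph{adjacent} neighbors on the other. One of these always has the right color, so the two growing paths can be joined at that step. If all steps exchange vertices of equal degree, the fibers are isomorphic. When they are bipartite, they are joined by matchings that are isomorphisms, and we can change the parity by skipping some fibers and inserting them afterwards.

\textbf{Section by section.} Section 2 fixes conventions. Section 3 describes the edges between two fibers. Section 4 finds a Hamilton path through the fibers, with one exception, and Section 5 chooses a pivot at which the exception does not occur. Section 6 proves Theorem \ref{main}.

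\subsection{Borrowed ideas}

The framework of pivot, fibers and shifted families is that of \cite{Bag} and \cite{HF}. Theorem \ref{quot} is due to Baggett and is also proved in the revised version of \cite{HF}, from which we take the description of the exception by three sets. We follow both papers in using a duality and splitting on one element, a splitting familiar from Naddef and Pulleyblank \cite{NP}. What is new is the short search for an edge between the two halves.

Lemma \ref{bound} and the idea of its proof come from \cite{HF}; stopping the trail at its first return makes their structural lemma on tours unnecessary. The triangle that ends Section 5 is Baggett's. By starting from the first vertex at which the two realizations differ, we reach it with only a one-sided degree bound.

The cliques in Lemma \ref{inter} are the \emph{dials} of Barrus and Haronian \cite{BH}, and the underlying exchanges are Curveball trades \cite{CBS}. Their triangles also occur in \cite[Section 5.4]{Bag}, where they serve to count edges between fibers. Lemma \ref{prop} is \cite[Theorem 9.1]{Bag}. Inserting a fiber along an edge is a standard device for Cartesian products; compare Chen and Quimpo \cite{CQ}. Our main contribution is the dichotomy of Section 6.

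\section{Conventions}

Graphs are finite and simple. We write $[n]=\{1,\dots,n\}$, and $S-b+a$ for $(S\setminus\{b\})\cup\{a\}$. A degree sequence is a function $d$ on a set $V$ of \textbf{ground vertices}, and a \textbf{realization} is a graph on $V$ with these degrees. A \textbf{2-switch} on four distinct vertices replaces edges $ap,bq$ by non-edges $aq,bp$.

More generally, suppose a closed trail of even length in the complete graph on $V$ alternates between non-edges and edges of a realization. \textbf{Toggling} the trail, that is, exchanging the edges and non-edges on it, gives another realization. Given realizations $G$ and $H$, call an edge \textbf{red} if it lies only in $G$ and \textbf{blue} if it lies only in $H$. Each ground vertex meets equally many red and blue edges.

\begin{lemma}\label{edge}
Let $\Gamma$ be maximally Hamiltonian. For every vertex $x$ and every edge $zz'$, some Hamilton path of $\Gamma$ runs from $x$ to $z$ or to $z'$. In particular, the ends of any edge are joined by a Hamilton path, and every vertex starts a Hamilton path.
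\end{lemma}

\begin{proof}
If $\Gamma$ is bipartite, one of $z,z'$ has the color opposite to $x$. If it is not, it suffices that one of them differs from $x$. For the second claim take $x=z$. For the third, $\Gamma$ is connected, so it has an edge or is a single vertex.
\end{proof}

\section{The fibers and their interfaces}

Fix a pivot $v\in V$. Let $I_v$ be the family of sets that occur as the neighborhood of $v$ in a realization. For $S\in I_v$, the \textbf{fiber} $\Phi_S$ is the subgraph of $\RG(d)$ induced by the realizations with $N(v)=S$. The \textbf{residual} $f_S$ is the function on $V-v$ obtained from $d$ by subtracting one on $S$.

\begin{lemma}\label{fib}
Deleting $v$ is an isomorphism $\Phi_S\to\RG(f_S)$. If an edge of $\RG(d)$ joins distinct fibers $\Phi_S$ and $\Phi_T$, then $|S\triangle T|=2$.
\end{lemma}

\begin{proof}
Deleting $v$ is a bijection from $\Phi_S$ to the realizations of $f_S$. A 2-switch that involves $v$ replaces exactly one neighbor of $v$, and any other 2-switch leaves $N(v)$ unchanged.
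\end{proof}

\begin{lemma}[interface]\label{inter}
Let $S\in I_v$, $b\in S$ and $a\in V\setminus(S+v)$, with $d(a)\ge d(b)$. Then $T=S-b+a$ lies in $I_v$, and every $G\in\Phi_S$ has a neighbor in $\Phi_T$. Moreover:
\begin{enumerate}
\item[(i)] If $d(a)>d(b)$, every $G\in\Phi_S$ has two adjacent neighbors in $\Phi_T$.
\item[(ii)] If $d(a)=d(b)$, the transposition $\tau$ of $a$ and $b$ induces an isomorphism $\Phi_S\to\Phi_T$. Each $G\in\Phi_S$ either has $\tau G$ as its only neighbor in $\Phi_T$, or has at least two neighbors in $\Phi_T$ and lies in a triangle of $\Phi_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $G\in\Phi_S$ and put
\[
P=N_G(a)\setminus(N_G(b)+b),\qquad Q=N_G(b)\setminus(N_G(a)+a).
\]
These sets are disjoint, $v\in Q$, and $|P|-|Q|=d(a)-d(b)$. So $|P|\ge|Q|\ge1$. For $p\in P$ and $q\in Q$, let $G^{pq}$ be the result of the 2-switch that replaces $ap,bq$ by $aq,bp$. For distinct $p,p'\in P$, the graphs $G^{pq}$ and $G^{p'q}$ differ by a 2-switch on $a,b,p,p'$. Hence $G,G^{pq},G^{p'q}$ form a triangle.

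A 2-switch from $G$ into $\Phi_T$ must delete $bv$ and add $av$. So the neighbors of $G$ in $\Phi_T$ are exactly the graphs $G^{pv}$ with $p\in P$, and there is at least one. If $d(a)>d(b)$ then $|P|\ge2$, which gives (i).

Let $d(a)=d(b)$. Relabeling by $\tau$ preserves $d$ and 2-switches, and carries $\Phi_S$ onto $\Phi_T$. If $P=\{p\}$, then $Q=\{v\}$ and $G^{pv}=\tau G$. Otherwise there are distinct $p,p'\in P$ and some $q\in Q-v$, and the triangle $G,G^{pq},G^{p'q}$ lies in $\Phi_S$.
\end{proof}

A nonempty family $F$ of $k$-subsets of a linearly ordered finite set is \textbf{shifted} if $W-j+i\in F$ whenever $W\in F$, $j\in W$, $i\notin W$ and $i<j$. Its \textbf{Johnson graph} $J(F)$ has vertex set $F$, two sets being adjacent when their symmetric difference has size two. The two lemmas give the following at once.

\begin{corollary}\label{shift}
The family $I_v$ is shifted for any ordering of $V-v$ by non-increasing degree. Two distinct fibers $\Phi_S,\Phi_T$ are joined by an edge if and only if $S$ and $T$ are adjacent in $J(I_v)$.
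\end{corollary}

We then call the two fibers \textbf{adjacent}, and we call $J(I_v)$ the \textbf{quotient}.

\section{Hamilton paths in the quotient}

This section concerns an arbitrary shifted family $F$ of $k$-sets, whose ordered ground set we identify with $[n]$. Five sets play a role:
\begin{gather*}
M_1=[k],\qquad M_2=[k-1]\cup\{k+1\},\qquad M_3=[k-1]\cup\{k+2\},\\
M_4=[k-2]\cup\{k,k+1\},\qquad M_5=[k-2]\cup\{k,k+2\}.
\end{gather*}
A formula that does not give a $k$-subset of $[n]$ names no member of $F$. We call $F$ a \textbf{Y-family} if it contains $M_3$ and $M_4$ but not $M_5$. In that case, and only then, $\{M_1,M_2\}$ is an \textbf{exceptional} pair of $F$. No other pair is exceptional.

\begin{lemma}\label{bottom}
A shifted family contains $M_1$. If it has at least two members, it contains $M_2$.
\end{lemma}

\begin{proof}
In any $k$-set other than $M_1$, some element $j$ can be replaced by $j-1$. Repeating this leads to $M_1$, and the last replacement starts from $M_2$.
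\end{proof}

\begin{theorem}\label{quot}
If $A\ne B$ are members of a shifted family $F$ and $\{A,B\}$ is not exceptional, then $J(F)$ has a Hamilton $A$--$B$ path.
\end{theorem}

\begin{proof}
We use induction on $n$; for $n\le1$ there is nothing to prove. The map $W\mapsto\{n+1-i: i\in[n]\setminus W\}$ carries $F$ to a shifted family of $(n-k)$-sets and preserves adjacency. It takes $M_1,M_2,M_3,M_4,M_5$ to the sets $M_1,M_2,M_4,M_3,M_5$ of size $n-k$, so it preserves exceptional pairs. An element $e\le k$ of $A\triangle B$ becomes an element $n+1-e>n-k$ of the new symmetric difference. Applying this map and exchanging $A$ and $B$ if necessary, we may assume there is
\[
e\in A\setminus B\quad\text{with}\quad e>k.
\]

\textbf{The two halves.} Let $F^+$ consist of the members containing $e$, and $F^-$ of the others. Call $A$ the \emph{end} of $F^+$ and $B$ the end of $F^-$. Both halves are shifted families on $[n]-e$, once $e$ is deleted from the members of $F^+$. Write $M_i^+$ and $M_i^-$ for their five sets, with $e$ restored in $M_i^+$. In each half we \textbf{bar}
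\begin{itemize}
\item nothing, if the half has only one member;
\item $M_1^\pm$ and $M_2^\pm$, if the half is a Y-family and its end is one of these two;
\item only the end, otherwise.
\end{itemize}
By induction, each unbarred member of a half is joined to the end by a Hamilton path of that half. It therefore suffices to find an edge between unbarred members of the two halves.

\textbf{Step 1.} One of $M_1^-,M_2^-,M_3^-$ is an unbarred member of $F^-$: use Lemma \ref{bottom} if at most one member is barred, and take $M_3^-$ if two are. Since $e>k$, each of these sets is $[k-1]$ with one element added, so it is adjacent to $M_1^+=[k-1]+e$. We may therefore assume that $M_1^+$ is barred.

\textbf{Step 2.} If two members of $F^+$ are barred, put $W=M_3^+$. Otherwise $A=M_1^+$ and $|F^+|\ge2$, and we put $W=M_2^+$. In both cases $W$ is an unbarred member of $F^+$, and $W-e\ne[k-1]$.

Suppose $W$ misses two elements $i,i'$ of $[e-1]$. Then $W-e+i$ and $W-e+i'$ are neighbors of $W$ in $F^-$. They intersect in $W-e$, whereas $M_1^-\cap M_2^-=[k-1]$, so one of them is unbarred and we are done. This applies if $e\ge k+2$, because $W$ has only $k-1$ elements besides $e$. It also applies if $e=k+1$ and $W=M_3^+=[k-2]\cup\{k+1,k+2\}$.

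\textbf{Step 3.} What remains is $e=k+1$, with $A=M_1^+=M_2$ and $W=M_2^+=M_4$. Here
\[
M_1^-=M_1,\qquad M_2^-=M_3,\qquad M_4^-=M_5.
\]
As $W$ is adjacent to $M_1$, we may assume $M_1$ is barred. Then $|F^-|\ge2$, so $M_3\in F$, and nothing in $F^-$ other than $M_1$ and $M_3$ can be barred. If $M_5\in F$, it is an unbarred neighbor of $W$ and we are done. If $M_5\notin F$, then $F$ is a Y-family and $F^-$ is not. The barred set $M_1$ is then the end $B$, so $\{A,B\}$ is exceptional, contrary to hypothesis.
\end{proof}

\section{Choosing the pivot}

From now on $V=[n]$ is labeled so that $d(1)\ge\dots\ge d(n)$, and each $V-v$ carries the inherited order.

\begin{lemma}\label{bound}
If $I_v$ is a Y-family and $k=d(v)$, then the $(k+1)$-st vertex of $V-v$ has degree at least $k$.
\end{lemma}

\begin{proof}
Let $K$ consist of the first $k-1$ vertices of $V-v$, let $c$ be the last of them, and let $a,b,x$ be the next three vertices. Thus $M_3=K+x$ and $M_4=K-c+a+b$ lie in $I_v$, while $M_5=K-c+a+x$ does not. Since $I_v$ is shifted,
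\begin{equation}\label{forb}
K-y+z+x\notin I_v\qquad\text{for all } y\in K \text{ and } z\in\{a,b\}.
\end{equation}
Also $d(c)>d(a)$, since otherwise Lemma \ref{inter} would put $M_3-c+a=M_5$ in $I_v$.

Suppose $d(b)\le k-1$. The residual $f_{M_3}$ is at least $d(a)$ on $K$ and at most $d(a)$ elsewhere, so we can order $V-v$ by non-increasing residual degree with $K$ first. Apply Corollary \ref{shift} and Lemma \ref{bottom} to this residual, with pivot $b$. (This is the Havel--Hakimi step.) Since $b\notin M_3$, we obtain $G\in\Phi_{M_3}$ with $N_G(b)\subseteq K$.

Take any $H\in\Phi_{M_4}$. The red edges at $v$ are $vc$ and $vx$, and the blue ones are $va$ and $vb$. Leave $v$ along $va$ and follow unused edges of alternating colors until the first return to $v$. The colors are balanced at every vertex, so the trail cannot get stuck earlier. There are three possible last edges.
\begin{itemize}
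\item If it is $cv$, toggling the trail in $G$ gives $v$ the neighborhood $K-c+a+x$.
\item If it is $xv$, toggling the trail in $H$ gives $v$ the neighborhood $K-c+b+x$.
\item If it is $bv$, the edge before it is a red edge $yb$, so $y\in K$. Replace these two edges by $yv$, which is an edge of $G$ that the trail has not used. The new closed trail alternates between non-edges and edges of $G$. Toggling it gives $v$ the neighborhood $K-y+a+x$.
\end{itemize}
Each outcome contradicts \eqref{forb}.
\end{proof}

\begin{lemma}[pivot]\label{pivot}
For any two distinct realizations $G,H$ there is a vertex $v$ such that $N_G(v)$ and $N_H(v)$ are distinct and do not form an exceptional pair of $I_v$.
\end{lemma}

\begin{proof}
Suppose not, and let $\Delta$ be the graph formed by the red and blue edges, without isolated vertices. Every vertex $u$ of $\Delta$ then has $\{N_G(u),N_H(u)\}=\{M_1,M_2\}$ in the Y-family $I_u$. So $u$ has exactly two neighbors in $\Delta$, namely the vertices in positions $d(u)$ and $d(u)+1$ of $V-u$.

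Let $v$ be the first vertex of $\Delta$ and put $k=d(v)$. Its two neighbors in $\Delta$ come after it, so they are $k+1$ and $k+2$. By Lemma \ref{bound},
\[
k=d(v)\ge d(k+1)\ge d(k+2)\ge k.
\]
Hence both have degree $k$. It follows that the $\Delta$-neighbors of $k+1$ are $k$ and $k+2$, and those of $k+2$ are $k$ and $k+1$. Thus $\Delta$ contains a triangle. Every vertex of $\Delta$ meets exactly one red and one blue edge, so the colors alternate around this triangle, which is impossible.
\end{proof}

\section{The assembly}

\subsection{Passing through a fiber}

\begin{lemma}\label{prop}
Let $\Phi$ and $\Phi'$ be adjacent fibers, with $\Phi$ maximally Hamiltonian. Every member of $\Phi$ starts a Hamilton path of $\Phi$ whose last vertex has a neighbor in $\Phi'$.
\end{lemma}

\begin{proof}
By Lemma \ref{inter}, either every member of $\Phi$ has a neighbor in $\Phi'$, or some member of $\Phi'$ has two adjacent neighbors in $\Phi$. In both cases Lemma \ref{edge} gives the path.
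\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use induction on $|V|$. If $d$ has only one realization there is nothing to prove, so let $G\ne H$ be realizations. Choose $v$ by Lemma \ref{pivot}. By Theorem \ref{quot} the quotient has a Hamilton path
\[
N_G(v)=S_0,\ S_1,\ \dots,\ S_m=N_H(v),\qquad m\ge1.
\]
Write $\Phi_i=\Phi_{S_i}$. Each fiber is maximally Hamiltonian by Lemma \ref{fib} and induction, and consecutive fibers are adjacent. In particular $\RG(d)$ is connected. We must find a Hamilton $G$--$H$ path, unless $\RG(d)$ is bipartite with $G$ and $H$ in the same class.

By repeated use of Lemma \ref{prop}, for any $i$ there is a path that starts at $G$, covers $\Phi_0,\dots,\Phi_{i-1}$, and stops at its first vertex in $\Phi_i$. We say that we \textbf{advance} from $G$ into $\Phi_i$; for $i=0$ the path is just $G$. In the same way we can advance from $H$ into $\Phi_i$, covering $\Phi_m,\dots,\Phi_{i+1}$.

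Call an edge of the quotient \textbf{level} if the two ground vertices it exchanges have equal degrees, and \textbf{steep} otherwise.

\textbf{Case 1. Some step $S_iS_{i+1}$ is steep.} Exchanging the roles of $G$ and $H$ if necessary, we may assume by Lemma \ref{inter}(i) that every member of $\Phi_i$ has two adjacent neighbors in $\Phi_{i+1}$. Advance from $G$ into $\Phi_i$ and continue along any Hamilton path of $\Phi_i$, ending at $X$. Advance from $H$ into $\Phi_{i+1}$, arriving at $Z$. By Lemma \ref{edge}, a Hamilton path of $\Phi_{i+1}$ runs from $Z$ to one of two adjacent neighbors of $X$. This joins the two paths into a Hamilton $G$--$H$ path.

In the remaining cases every step of the path is level. Then $\sum_{u\in S}d(u)$ is the same for all $S\in I_v$, so \emph{every} edge of the quotient is level. By Lemma \ref{inter}(ii) all fibers are isomorphic.

\textbf{Case 2. The fibers are single vertices.} Then the quotient path is the required path.

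\textbf{Case 3. The fibers are not bipartite.} Then they are Hamilton-connected and have at least three vertices. Advance from $G$ into $\Phi_{m-1}$, arriving at $X$, and take two other members $U,U'$ of that fiber. Each has a neighbor in $\Phi_m$. If $H$ were the only such neighbor of both, Lemma \ref{inter}(ii) would give $\tau U=H=\tau U'$. So one of them, say $U$, has a neighbor $Z\ne H$ in $\Phi_m$. Traverse $\Phi_{m-1}$ from $X$ to $U$, and then $\Phi_m$ from $Z$ to $H$.

\textbf{Case 4. The fibers are bipartite with at least two vertices.} No fiber contains a triangle. So by Lemma \ref{inter}(ii), the edges between two adjacent fibers form a perfect matching, and this matching is an isomorphism. The fibers are connected. Once each is properly colored black and white, each matching therefore joins only opposite colors or only equal colors. Color $\Phi_0$ so that $G$ is black. Then color $\Phi_1,\dots,\Phi_m$ in turn so that the matchings between consecutive fibers join opposite colors.

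If $H$ is white, traverse $\Phi_0,\dots,\Phi_m$ in order, each by a Hamilton path from black to white, starting at $G$ and finishing at $H$.

Suppose $H$ is black. If all the matchings join opposite colors, then $\RG(d)$ is bipartite with $G$ and $H$ in the same class, and no path is required. Otherwise some matching, between $\Phi_i$ and $\Phi_j$ with $j\ge i+2$, joins equal colors. Starting at $G$, traverse $\Phi_0,\dots,\Phi_i$ from black to white. Cross to a white vertex of $\Phi_j$, and traverse $\Phi_j,\dots,\Phi_m$ from white to black, finishing at $H$.

It remains to insert the skipped fibers $\Phi_\ell$, for $\ell=i+1,\dots,j-1$ in turn. The current path uses some edge $XZ$ of $\Phi_{\ell-1}$. The partners $X',Z'$ of $X,Z$ in $\Phi_\ell$ are adjacent, so by Lemma \ref{edge} they are the ends of a Hamilton path of $\Phi_\ell$. Replace $XZ$ by the edge $XX'$, this path, and the edge $Z'Z$. The new path covers $\Phi_\ell$ and uses an edge of it, so the process can continue. It ends with a Hamilton $G$--$H$ path. \qed

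\subsection{A worked example}

Take $d=(3,2,2,2,1)$ and $v=2$, the running example of \cite{Bag}. The fibers over $\{1,3\}$ and $\{1,4\}$ are single edges, and those over $\{1,5\}$ and $\{3,4\}$ are single vertices. None can serve as a buffer. To join $G=\{12,13,14,23,45\}$ to $H=\{13,14,15,23,24\}$, use the quotient path $\{1,3\},\{1,5\},\{1,4\},\{3,4\}$. Its middle step is steep, and the one realization over $\{1,5\}$ is adjacent to both realizations over $\{1,4\}$. Case 1 gives the Hamilton path
\begin{gather*}
G,\quad \{12,14,15,23,34\},\quad \{12,13,14,25,34\},\\
\{12,13,14,24,35\},\quad \{12,13,15,24,34\},\quad H.
\end{gather*}

\section{What follows}

The proof above quotes no outside result. Unlike that of \cite{Bag}, it has not been formalized.

\textbf{Cycles and matrices.} By Theorem \ref{main} and Lemma \ref{edge}, every edge of a realization graph with at least three vertices lies on a Hamilton cycle. Arikati and Peled \cite{AP} observed that the interchange graph of a nonempty class of zero-one matrices with fixed margins is isomorphic to a realization graph. So the main theorem of \cite{BY} follows as well.

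\textbf{The exception is real.} Theorem \ref{main} does not need the converse of Theorem \ref{quot}, which is part of \cite[Theorem 1.2]{Bag}, but it is quick. Let $F$ be a Y-family. A $k$-set that neither contains $[k-1]$ nor lies in $[k+1]$ can be shifted down to $M_5$, so it is not in $F$. Every member other than $M_1,M_2$ therefore has the form $[k-1]+j$ with $j\ge k+2$, or $[k+1]-i$ with $i\le k-1$. Both forms occur, as $M_3$ and $M_4$ show, and sets of different forms are not adjacent. Deleting $M_1$ and $M_2$ thus disconnects $J(F)$, and no Hamilton path joins them.

\end{document}
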